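# The Adams conjecture and the high-dimensional geography problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burklund and Senger completed the determination of which of Wall's $n$-spaces come from closed $(n-1)$-connected $2n$-manifolds. The hard step is to locate one homotopy sphere in the cokernel of $J$ in each dimension $8m-1$. We give a shorter proof of their theorem, including the range previously settled by Burklund, Hahn and Senger. The new observation is that the exterior square of a generator of the image of $J$ vanishes in the smash product of two suitable connective covers of the $J$-spectrum. The proof uses no synthetic spectra, and no vanishing line other than Adams's.

## 1. Introduction

All manifolds are smooth, compact and oriented. We return to a problem studied by Milnor and Wall:

**Problem 1.1.** Describe the closed $(n-1)$-connected $2n$-manifolds.

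For $n\ge3$, Wall [Wa1] attached to such a manifold an algebraic object, its *$n$-space*, which determines it up to connected sum with a homotopy sphere. The *geography problem* asks which $n$-spaces occur. Its solution was completed by Burklund and Senger [BS]. The invariants in the statement are recalled in Section 2.

**Theorem 1.2.** *Let $n\geq 3$. Apart from the values of $n$ listed below, an $n$-space comes from a closed manifold exactly when the relevant one of the following conditions holds:*

1. *$\mathrm{sig}+4s(Q)_{n/2}\,\chi^2\equiv0 \bmod \sigma_{n/2}$, for $n\equiv0 \bmod 4$;*
2. *$\mathrm{sig}\equiv0\bmod\sigma_{n/2}$, for $n\equiv2\bmod4$;*
3. *$\Phi=0$, for $n$ odd.*

*The exceptions are these.*

- *For $n=3,7,15,31$ there is no condition.*
- *For $n=63$ there is no condition if some closed framed $126$-manifold has Kervaire invariant one, and otherwise the condition is (3).*
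- *For $n=4,8$, condition (1) is replaced by $\mathrm{sig}\equiv\chi^2\bmod\sigma_{n/2}$.*
- *For $n=9$, the conditions are (3) and $\varphi(\chi)=0$.*
- *For $n=12$, the conditions are (1) and $\chi^2\equiv0\bmod4$.*

Lin, Wang and Xu [LWX] have since shown that the first alternative holds for $n=63$.

Every $n$-space comes from a manifold bounded by a homotopy sphere, so the issue is which spheres arise. Recall the Kervaire–Milnor sequence [KM]
$$0\to \mathrm{bP}_{2n}\to\Theta_{2n-1}\to\operatorname{coker}(J)_{2n-1},$$
whose last map we write as $\Sigma\mapsto[\Sigma]$.

**Theorem 1.3.** *Let $n\geq3$. A homotopy $(2n-1)$-sphere $\Sigma$ bounds an $(n-1)$-connected manifold if and only if*
$$[\Sigma]\in\begin{cases}\{0,\eta\eta_4\}&n=9,\\ \{0,\eta^3\bar\kappa\}&n=12,\\ \{0\}&\text{otherwise.}\end{cases}$$

The difficult case is $4\mid n$, the subject of a conjecture of Galatius and Randal-Williams [GRW]. Here one must compute $[\Sigma_Q]$, where $\Sigma_Q$ is the boundary of a certain plumbing $Q$.

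The existing proof, due to Burklund, Hahn and Senger [BHS] for $n\geq128$ and to [BS] below that, follows a strategy of Stolz [St1]. It uses synthetic spectra to bound the Adams filtration of $[\Sigma_Q]$ from below. It then needs to know that all elements of high filtration lie in the image of $J$. This rests on vanishing theorems of Davis–Mahowald at $2$, of Burklund at $3$ and of González at larger primes, together with Adams charts through the $95$-stem at $2$ and the $103$-stem at $3$, and several separate arguments.

Our approach is more direct. Let $x$ generate $\pi_{n-1}\mathrm O$. The product $J(x)J(x)$ has two nullhomotopies, obtained by lifting either factor to $\mathrm O$, and $[\Sigma_Q]$ is their difference. We compare both with a third: the class $x\otimes x$ is already zero in the smash product of two covers of the $J$-space, provided these begin slightly below dimension $n$. This is a short computation with Adams operations. The two comparisons produce stable homotopy classes of the $J$-space. We show that their Hopf invariants vanish, so that they contribute only to the image of $J$.

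This one argument covers $n\geq44$ at the prime $2$. At odd primes it covers every case in which $\operatorname{coker}(J)_{2n-1}\neq0$, except $n=12$ at $p=3$.

**Remark 1.4.** Our sources are as follows.

- Describing $[\Sigma_Q]$ as a secondary composition goes back to Frank [Fr], and is central to [BHS].
- Desuspending by playing the Whitehead tower of $\mathrm{BO}$ against the Adams edge is an idea of Barratt and Mahowald [BM]. The same tower supplies the filtration bounds in [St1] and [BHS].
- For the eight values $12\le n\le40$ at the prime $2$ we still use Adams charts, through the $79$-stem. Section 6 recasts the filtration argument of [BHS, §10] and [BS, §5] in terms of ordinary Adams towers.
- Section 8 and the $2$-primary part of Section 7 follow [BS]. The $3$-primary part of Section 7 uses a secondary Witten genus, in the spirit of Bunke and Naumann [BN], in place of the Adams spectral sequence of $\mathrm{MO}\langle12\rangle$.

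No result of [BHS] or [BS] is assumed.

### An outline of the paper

In Section 2 we deduce both theorems from Theorem 2.2. In Section 3 we give a criterion for the vanishing of $[\Sigma_Q]$. Its two hypotheses are verified in Sections 4 and 5. Sections 6, 7 and 8 treat the remaining low dimensions.

## 2. Classification of $(n-1)$-connected $2n$-manifolds

### 2.1. The work of Wall

An *$n$-space* consists of a unimodular $(-1)^n$-symmetric form on a lattice $H$ and a function $\alpha\colon H\to\pi_n\mathrm{BSO}(n)$. One requires that $\alpha(y)$ have Euler number $y\cdot y$, and that $\alpha(y+z)=\alpha(y)+\alpha(z)+(y\cdot z)\tau_{S^n}$.

We write $\mathrm{sig}$ for the signature, and $\chi$ for the class dual to the stabilization of $\alpha$. For odd $n$, $\Phi$ is the Arf invariant of $\alpha$. When $n\equiv1\bmod8$ it is instead that of $\varphi\alpha$, where $\varphi\colon\pi_n\mathrm{BSO}(n)\to\mathbb Z/2$ is the surjection killing $\iota\eta$, for $\iota$ a generator of $\pi_{n-1}\mathrm{BSO}(n)$. We put $\varphi(\chi)=\varphi\alpha(\chi)$.

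Write $|B_{2k}|/4k=\nu_k/\delta_k$ in lowest terms, and choose integers with $c_k\nu_k+d_k\delta_k=1$. Let $\epsilon_k$ be $1$ for even $k$ and $2$ for odd $k$. Set
$$\sigma_k=\epsilon_k2^{2k+1}(2^{2k-1}-1)\nu_k,$$
$$s(Q)_{2k}=-\frac1{8\delta_k^2}\Big(\sigma_k^2+\epsilon_k^2\sigma_{2k}\nu_k\big(c_{2k}\nu_k+2(-1)^kd_{2k}\delta_k\big)\Big).$$
This is the constant of [KR]. The arXiv version of [BS] places the parentheses differently, apparently by a misprint.

**Recollection 2.1.** Wall [Wa1, Wa2] showed that $n$-spaces classify $(n-1)$-connected $2n$-manifolds bounded by a homotopy sphere, and he settled the cases $n\le8$. For $n\geq9$, the boundary defines a homomorphism $\partial\colon A_{2n}\to\Theta_{2n-1}$ on the following bordism group of such manifolds. An $n$-space is realizable exactly when its class lies in $\ker\partial$.

| $n\bmod8$ | $A_{2n}$ | coordinates |
|---|---|---|
| $0,4$ | $\mathbb ZP\oplus\mathbb ZQ$ | $(\mathrm{sig}/8,\ \chi^2/2)$ |
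| $2$ | $\mathbb ZP\oplus\mathbb Z/2\,L$ | $(\mathrm{sig}/8,\ \chi^2/2)$ |
| $6$ | $\mathbb ZP$ | $\mathrm{sig}/8$ |
| $1$ | $\mathbb Z/2\,K\oplus\mathbb Z/2\,R$ | $(\Phi,\ \varphi(\chi))$ |
| $3,5,7$ | $\mathbb Z/2\,K$ | $\Phi$ |

We use the following classical facts, and write $\Sigma_Q=\partial Q$.

- **(a)** The sphere $\partial P$ generates $\mathrm{bP}_{2n}$, which has order $\sigma_{n/2}/8$ [KM].
- **(b)** The sphere $\partial K$ generates $\mathrm{bP}_{2n}$. It is trivial exactly when there is a framed $2n$-manifold of Kervaire invariant one [KM]. For $n\geq9$ this happens when $n=15,31$, and for no other $n\ne63$ [Bro, MT, BJM, HHR].
- **(c)** In Brumfiel's splitting $\Theta_{2n-1}\cong\mathrm{bP}_{2n}\oplus\operatorname{coker}(J)_{2n-1}$ [Bru], the first component of $\Sigma_Q$ is $s(Q)_{n/2}\,\partial P$ [St2], [KR, Lemma 2.7].
- **(d)** The sphere $\partial L$ is standard [Sch, Corollary 3.2 and Theorem 3.4].
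- **(e)** Let $n>9$ with $n\equiv1\bmod8$. The class $R$ is the plumbing of two copies of $\iota\eta$, so $\partial R=\Sigma_Q\cdot\eta^2$ under Bredon's pairing, where $Q\in A_{2n-2}$ [Sch, Theorems 2.5 and 3.1]. This pairing vanishes on $\mathrm{bP}$ in positive stems [Ro, Theorem B].

### 2.2. The main theorem

The rest of the paper proves the following.

**Theorem 2.2.**

1. *If $4\mid n$ and $n\geq16$, then $[\Sigma_Q]=0$.*
2. *If $n=12$, then $[\Sigma_Q]=\eta^3\bar\kappa$, an element of order two.*
3. *If $n=9$, then the image of $A_{18}$ in $\operatorname{coker}(J)_{17}$ is $\{0,\eta\eta_4\}$.*

*Proof of Theorems 1.2 and 1.3.* By (a) and (b), the image of $\partial$ contains $\mathrm{bP}_{2n}$. By (d), (e) and part (1), we have $\partial L=0$, and $\partial R=0$ for $n>9$. Theorem 1.3 follows, as do the cases of Theorem 1.2 with $4\nmid n$ and $n\neq9$.

For $n=9$ we have $\partial K\ne0$, $[\partial K]=0$ and $[\partial R]\neq0$, so $\partial$ is injective. For $4\mid n$, fact (c) gives
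$$\partial(iP+jQ)=\big((i+j\,s(Q)_{n/2})\,\partial P,\ j[\Sigma_Q]\big),$$
where $i=\mathrm{sig}/8$ and $j=\chi^2/2$. The stated conditions express the vanishing of the two components. ∎

## 3. Reduction to homotopy theory

**Convention 3.1.** Until Section 8, $n\geq12$ is a multiple of $4$, and all spaces and spectra are localized at a prime $p$. "$c$-connective" means $(c-1)$-connected.

Let $T=\mathrm{MO}\langle n\rangle$ be the Thom spectrum over $\mathrm{BO}\langle n\rangle=\tau_{\geq n}\mathrm{BO}$, and let $\chi$ generate $H^n(\mathrm{BO}\langle n\rangle)$. Put $Y=\Sigma^\infty\mathrm O\langle n-1\rangle$, and let $x$ generate $\pi_{n-1}Y$. Let $J\colon Y\to\mathbb S$ be adjoint to $\mathrm O\langle n-1\rangle\to\mathrm{SG}\simeq\Omega^\infty_0\mathbb S$.

**Lemma 3.2.** *For $z\in\pi_{2n}(T/\mathbb S)$, the boundary $\partial z\in\pi_{2n-1}\mathbb S$ represents $\frac12\chi^2(z)[\Sigma_Q]$.*

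*Proof.* It suffices to argue before localization. Represent $z$ by a manifold with framed boundary and a normal $\mathrm{BO}\langle n\rangle$-structure. Framed surgery turns the odd-dimensional boundary into a homotopy sphere [KM]. Surgery on the interior then makes the manifold $(n-1)$-connected. Now apply Recollection 2.1. ∎

Given spectra $A,B$ with maps $J$ to $\mathbb S$, the maps $1\wedge J$ and $J\wedge1$ define a natural map
$$\kappa\colon A\wedge B\to A\times_{\mathbb S}B.$$
For $A=B=Y$ we also form the pushout $D$ of $Y\leftarrow Y\wedge Y\to Y$. It comes with a map $D\to\mathbb S$.

**Lemma 3.3.**

1. *If $z\in\pi_{2n-1}D$ has Mayer–Vietoris boundary $x\otimes x\in\pi_{2n-2}(Y\wedge Y)$, then its image in $\pi_{2n-1}\mathbb S$ represents $\pm[\Sigma_Q]$.*
2. *If $\kappa(x\otimes x)=0$, then $[\Sigma_Q]=0$.*

*Proof.* The cofiber $E$ of $J\colon Y\to\mathbb S$ is the Thom spectrum over $\Sigma\mathrm O\langle n-1\rangle$. Whitney sum therefore gives a map $E\wedge E\to T$ under $\mathbb S$. Cup squares vanish on a suspension, so $\chi^2$ pulls back to $2\,\chi\times\chi$. Since $(E\wedge E)/\mathbb S\simeq\Sigma D$, part (1) follows from Lemma 3.2.

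Since $E\wedge E\simeq\Sigma^2\operatorname{fib}(\kappa)$, the hypothesis of (2) lifts $x\otimes x$ to $\pi_{2n}(E\wedge E)$. This gives a class $z$ as in (1) whose image in $\pi_{2n-1}\mathbb S$ is zero. ∎

**Construction 3.4.** If $p=2$, set $g=3$ and $d=8$. If $p$ is odd, let $g$ be a primitive root modulo $p^2$ and set $d=2p-2$. Let $\psi=\psi^g$ be the Adams operation on $K_a=\tau_{\geq a}\mathrm{KO}$, and define
$$j_a=\operatorname{fib}(\psi-1\colon K_a\to K_a),\qquad Z_a=\Omega^\infty j_a,\qquad Y_a=\Sigma^\infty Z_a.$$
These are $(a-1)$-connective.

The Adams conjecture [Qu, Su] says that $\mathrm{BSO}\xrightarrow{\psi-1}\mathrm{BSO}\to\mathrm{BSG}$ is null. On fibers, a nullhomotopy gives a map $Z_2\to\mathrm{SG}$ extending $\mathrm{SO}\to\mathrm{SG}$. For $2\le a\le n$ we thus have a factorization
$$Y\to Y_a\to Y_2\xrightarrow{J}\mathbb S.$$
Let $C_a=Y_a/Y$. Since $\pi_{2n-1}\mathrm{BO}=0$, the map $\mathrm O\langle n-1\rangle\to Z_a$ is onto on $\pi_{2n-1}$, and its source has $\pi_{2n-2}=0$. Hence
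$$\pi_{2n-1}(Z_a,\mathrm O\langle n-1\rangle)=0.\tag{$*$}$$

**Proposition 3.5.** *Suppose that for some $a,b\le n$:*

- **(A)** *the class $x\otimes x$ maps to zero in $\pi_{2n-2}(Y_a\wedge Y_b)$;*
- **(B)** *the maps $1\wedge J\colon C_a\wedge Y_b\to C_a$ and $1\wedge J\colon C_b\wedge Y_a\to C_b$ are zero on $\pi_{2n-1}$.*

*Then $[\Sigma_Q]=0$.*

*Proof.* By naturality of $\kappa$ there is a map of cofiber sequences
$$\begin{array}{ccccc}Y\wedge Y&\to&Y_a\wedge Y_b&\to&(Y_a\wedge Y_b)/(Y\wedge Y)\\ \downarrow&&\downarrow&&\downarrow\\ Y\times_{\mathbb S}Y&\to&Y_a\times_{\mathbb S}Y_b&\to&C_a\times C_b.\end{array}$$
The two components of the right-hand map factor through the two maps in (B), so it vanishes on $\pi_{2n-1}$. By (A), $x\otimes x$ is the boundary of a class in the top right corner. Thus $\kappa(x\otimes x)=0$, and Lemma 3.3 applies. ∎

Call $(a,b)$ *admissible* if $a,b\le n$, both are congruent to $n$ modulo $d$, and $3\min(a,b)\geq2n+4$. The next two propositions are proved in Sections 4 and 5.

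**Proposition 3.6.** *Let $(a,b)$ be admissible, and put $m=(2n-a-b)/d$. If $p$ is odd, assume $d\mid n$ and set $\theta=p$. If $p=2$, set $\theta=16$ when $8\mid n$ and $\theta=8$ otherwise. If $g^n-1$ divides $\theta^m/m!$ in $\mathbb Z_{(p)}$, then (A) holds.*

Let $\ell(k)$ count the integers $0<i\le k$ congruent to $0,1,2$ or $4$ modulo $8$. Then $\ell(k)\geq k/2$ when $4\mid k$. Put $\lambda=\lfloor\log_2 2n\rfloor+1$.

**Proposition 3.7.** *Let $(a,b)$ be admissible. If $p=2$, assume that $\ell(b)-\lambda\geq n-a+3$. Then $1\wedge J\colon C_a\wedge Y_b\to C_a$ is zero on $\pi_{2n-1}$.*

**Corollary 3.8.** *The class $[\Sigma_Q]$ vanishes at $p$ if $p=2$ and $n\geq44$, or if $p$ is odd and $(p,n)\neq(3,12)$.*

*Proof.* **Odd primes.** Here (B) holds for every admissible pair. If $d\nmid n$, then $\psi-1$ is invertible on $\pi_n\mathrm{KO}$, so $x$ dies in $Z_n$ and we may take $a=b=n$.

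Otherwise write $n=kd$. If $k\geq4$, put $r=\max(1,v_p(k))$ and $a=b=n-rd$. This pair is admissible because $k\geq3r+1$. Moreover,
$$v_p\big(p^{2r}/(2r)!\big)\geq r+1\geq v_p(k)+1=v_p(g^n-1),$$
so (A) holds.

If $k\le3$, we may assume $p\geq5$. Below the stem $2pd-4$, the cokernel of $J$ is spanned by $\beta_1$ and $\alpha_1\beta_1$ [Ra]. Their degrees are $-2$ and $-3$ modulo $d$, so $\operatorname{coker}(J)_{2n-1}=0$.

**The prime $2$.** Put $r=\max(1,v_2(n)-4)$, $a=n-8r$ and $b=n-8$, so that $m=r+1$. We claim that
$$n/2-\lambda\geq8r+7.$$
The left side increases as $n$ runs through the multiples of $4$. It equals $15$ at $n=44$, which handles $r=1$. For $r\geq2$ we have $n\geq2^{r+4}$, and $2^{r+3}-r-6\geq8r+7$.

The same lower bounds on $n$ give $n\geq24r+4$, so $(a,b)$ is admissible. The claim gives $\ell(b)-\lambda\geq8r+3$ and $\ell(a)-\lambda\geq11$, so (B) holds.

Finally, $v_2(3^n-1)=v_2(n)+2$. If $n\equiv4\bmod8$, this is $4$, while $v_2(8^2/2)=5$. If $8\mid n$, it is at most $r+6$, while $v_2(16^m/m!)\geq3r+4$. So (A) holds. ∎

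## 4. A K-theory argument

Let $u,v\in\pi_d(\mathrm{ko}\wedge\mathrm{ko})$ be the images of a generator of $\pi_d\mathrm{ko}$ under the left and right units. Put $\gamma=g^{d/2}$, and write $\psi_L=\psi\wedge1$ and $\psi_R=1\wedge\psi$.

**Recollection 4.1.** The group $\pi_d(\mathrm{ko}\wedge\mathrm{ko})$ is torsion-free, and it contains a class $t$ with
$$v=u+(\gamma-1)t.$$
At odd primes, $\mathrm{ko}$ has only even cells in this range, and the equation is the familiar $\eta_R(v_1)=v_1+pt_1$. At $2$, the group is free of rank three by the splitting of $\mathrm{ko}\wedge\mathrm{ko}$ [Ma], and the equation expresses that $\sigma$ has $e$-invariant of order $16$ [Ad2].

It follows that $\psi_Ru=u$ and $\psi_Rt=\gamma t+u$, and that $\psi_L\psi_R$ multiplies both $u$ and $t$ by $\gamma$.

*Proof of Proposition 3.6.* The counit $Y_a\to j_a$ has $(2a-2)$-connective fiber. By admissibility, $Y_a\wedge Y_b\to j_a\wedge j_b$ is therefore injective on $\pi_{2n-2}$.

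Let $\xi_k$ generate $\pi_k\mathrm{KO}$. The image of $x\otimes x$ is, up to a unit, that of $\xi_n\otimes\xi_n$ under $K_a\wedge K_b\to\Sigma j_a\wedge\Sigma j_b$. On $\pi_{2n}$, this map factors through the coinvariants
$$\Pi=\pi_{2n}(K_a\wedge K_b)\big/\big(\operatorname{im}(\psi_L-1)+\operatorname{im}(\psi_R-1)\big).$$
So it suffices to show that $\xi_n\otimes\xi_n$ is zero in $\Pi$.

For $0\le i\le m$, put
$$e_i=t^iu^{m-i}(\xi_a\otimes\xi_b),\qquad\tau_i=\frac{\theta^i}{i!}\,e_i.$$
Let $N\subset\Pi$ be the $\mathbb Z_{(p)}$-span of the $\tau_i$. Set $\mu=g^{b/2}$, and note that $\theta$ divides both $\gamma-1$ and $\mu-1$. Up to a unit,
$$\xi_n\otimes\xi_n=u^{(n-a)/d}\big(u+(\gamma-1)t\big)^{(n-b)/d}(\xi_a\otimes\xi_b),$$
so this class lies in $N$. We show that $N=0$.

First, $\psi_L\psi_R$ multiplies $e_m$ by $g^n$. Thus $(g^n-1)e_m=0$ in $\Pi$, and our hypothesis gives $\tau_m=0$.

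Next, $\psi_Re_i=\mu(\gamma t+u)^iu^{m-i}(\xi_a\otimes\xi_b)$. For $k\geq1$ the number $\theta^{k-1}/k!$ is $p$-integral, and for $k\geq2$ it is divisible by $p$. This is because $v_p(k!)\le(k-1)/(p-1)$. For $1\le i\le m$ we therefore have the following relation in $\Pi$:
$$0=\frac{\theta^{i-1}}{i!}(\psi_R-1)e_i=\frac{\mu\gamma^i-1}{\theta}\,\tau_i+\mu\sum_{k=1}^i\gamma^{i-k}\,\frac{\theta^{k-1}}{k!}\,\tau_{i-k}.$$
Modulo $pN$, it says that $\tau_{i-1}$ is a multiple of $\tau_i$. Descending from $\tau_m=0$ gives $N=pN$, so $N=0$ by Nakayama's lemma. ∎

## 5. A desuspension argument

### 5.1. Two inputs at the prime $2$

In this subsection $p=2$, and cohomology is taken mod $2$. Skeleta of spectra are formed in minimal cell structures.

**Recollection 5.1.** Let $k\geq2$ be congruent to $0,1,2$ or $4$ modulo $8$. By Stong [Sto], $H^*\mathrm{BO}\langle k\rangle$ is polynomial. In degrees below $2^{\ell(k)}$, it is generated by the fundamental class under products and Steenrod operations.

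The Eilenberg–Moore spectral sequence therefore collapses, and the same generation statement holds for $\mathrm O\langle k-1\rangle$ in degrees below $2^{\ell(k)}-1$.

**Lemma 5.2.** *For $4\mid b$, the map $Y_b^{(2n-1)}\to Y_2$ has Adams filtration at least $\ell(b)-\lambda$.*

*Proof.* Let $k<k'$ be consecutive integers congruent to $0,1,2$ or $4$ modulo $8$, with $\ell(k)\geq\lambda$. Then $2n-1<2^{\ell(k)}-1$. Consider the fibration
$$\mathrm O\langle k-1\rangle\to Z_k\to\mathrm{BO}\langle k\rangle.$$
Since $\psi-1$ is zero on $\pi_k\mathrm{BO}/2$, the fundamental class of the fiber extends over $Z_k$. By Recollection 5.1 and Leray–Hirsch, $H^*Z_k$ is generated through degree $2n-1$ by this extension and the fundamental class of the base.

The first class dies in $Z_{k'}$ by connectivity. The second dies already in $\mathrm{BO}\langle k'\rangle$. So $Y_{k'}\to Y_k$ is zero in cohomology on $(2n-1)$-skeleta. The map in the statement factors through $\ell(b)-\lambda$ such steps. ∎

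**Lemma 5.3.** *Let $M$ be a bounded below spectrum of finite type whose cohomology is free over the exterior algebra on $\mathrm{Sq}^1$. Let $G$ be a $c$-connective spectrum. Then every map $M\to G$ annihilates the elements of $\pi_kM$ of Adams filtration at least $s$, provided $k-c+3<2s$.*

*Proof.* The integral homology of $M$ is killed by $2$, so $M$ can be built from pairs of cells $e^i\cup_2e^{i+1}$. The pairs with $i+1<c$ form a subcomplex $M'$, on which the map is null.

The quotient $M/M'$ is $(c-1)$-connective, and its cohomology is again free over $\mathrm{Sq}^1$. By Adams's vanishing theorem [Ad1, Theorem 2.1], its $E_2$-page is zero in filtration $s'$ and stems below $(c-1)+2s'-2$. Hence the given elements vanish in $M/M'$. ∎

### 5.2. Hopf invariants

**Recollection 5.4.** For a connected space $A$, let $\mathcal QA\simeq\Omega^\infty\Sigma^\infty A$ be the space of configurations labeled in $A$. Let $D_2A$ be the quadratic construction. The James–Hopf map $H\colon\mathcal QA\to\mathcal QD_2A$ sends a configuration to the configuration of its two-element subsets [CMT]. It is natural, and constant on $A$. The definition shows that the square
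$$\begin{array}{ccc}X\wedge\mathcal QS^1&\longrightarrow&\mathcal Q(X\wedge S^1)\\ {\scriptstyle1\wedge H}\downarrow&&\downarrow{\scriptstyle H}\\ X\wedge\mathcal QD_2S^1&\longrightarrow&\mathcal QD_2(X\wedge S^1)\end{array}$$
commutes, naturally in $X$. The bottom map is induced by the diagonal $X\wedge D_2S^1\to D_2(X\wedge S^1)$.

If $A$ is $c$-connective, then the map $A\to\operatorname{fib}(H)$ is $(3c-2)$-connected [Mi]. So for a pair of $c$-connective spaces and $k\le3c-2$, the sequence
$$\pi_k(A,A_0)\to\pi_k^s(A,A_0)\xrightarrow{H}\pi^s_k(D_2A,D_2A_0)$$
is exact.

*Proof of Proposition 3.7.* Regard $X_0=\Omega\mathrm O\langle n-1\rangle$ as a subspace of $X=\Omega Z_a$, and put $(A,A_0)=(\Sigma X,\Sigma X_0)$. Evaluation gives a map $\Sigma^\infty A/A_0\to C_a$ whose cofiber is $(2a-2)$-connective. By admissibility, after smashing with $Y_b$ it is onto on $\pi_{2n-1}$.

So take $y\in\pi_{2n-1}(\Sigma^\infty(A/A_0)\wedge Y_b)$, and consider
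$$y'=(1\wedge J)y\in\pi^s_{2n-1}(A,A_0).$$
It suffices to prove that $H(y')=0$. Indeed, $2n-1\le3(a-1)-2$, so $y'$ then comes from $\pi_{2n-1}(A,A_0)$. Its image in $\pi_{2n-1}C_a$ is then zero by $(*)$.

By Freudenthal's theorem, $y$ comes from $\pi_{2n-1}(X\wedge\Sigma Z_b,\,X_0\wedge\Sigma Z_b)$. Represent $J$ by a map $\Sigma Z_2\to\mathcal QS^1$, and let
$$h\colon\Sigma Y_2\to\Sigma^\infty D_2S^1\simeq\Sigma^\infty\Sigma\mathbb{RP}^\infty$$
be adjoint to its composite with $H$. The square in Recollection 5.4 shows that $H(y')$ is the image of $y$ under
$$\Sigma^\infty(X/X_0)\wedge\Sigma Y_b\xrightarrow{1\wedge h}M\longrightarrow\Sigma^\infty(D_2A/D_2A_0),$$
where $M=\Sigma^\infty(X/X_0\wedge\Sigma\mathbb{RP}^\infty)$.

If $p$ is odd, then $M$ is contractible and we are done.

If $p=2$, then $H^*M$ is free over $\mathrm{Sq}^1$, because the reduced cohomology of $\mathbb{RP}^\infty$ is. The class $y$ involves only the $(2n-1)$-skeleton of $Y_b$. By Lemma 5.2, its image in $M$ has filtration at least $n-a+3$. The final target is $(2a-2)$-connective, and
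$$(2n-1)-(2a-2)+3<2(n-a+3).$$
Lemma 5.3 now gives $H(y')=0$. ∎

## 6. The cases $n\le40$ at the prime $2$

Let $p=2$, and realize a minimal Adams tower of the sphere by subcomplexes $\mathbb S=\mathbb S_0\supset\mathbb S_1\supset\cdots$.

**Lemma 6.1.** *For $s\geq2$, the map $\pi_{2n-2}(Y\wedge\mathbb S_s)\to\pi_{2n-2}(Y\wedge\mathbb S_{s-1})$ is zero.*

*Proof.* We first show that the Adams $E_2$-page of $Y$ vanishes in stem $2n-2$ in filtrations at least $2$. Let $F$ be the fiber of the counit $Y\to\Sigma^{-1}K_n$. It is $(2n-2)$-connective, with bottom group $\pi_{2n-2}D_2S^{n-1}=\mathbb Z/2$ [Mi].

By Recollection 5.1, the counit is onto in cohomology through degree $2n-1$. This is because the only possible nonzero product in this range is the square of the fundamental class, which is a Steenrod square.

So its cokernel in cohomology begins in degree at least $2n$, and contributes nothing to stem $2n-2$. Its kernel agrees with $H^*\Sigma F$ through degree $2n$. The kernel therefore begins with a single class in degree $2n-1$, supporting a nonzero $\mathrm{Sq}^1$, and so contributes only in filtration $1$. Finally, the $E_2$-page of $\Sigma^{-1}K_n$ vanishes in stem $2n-2$, since those of $\mathrm{ko}$ and $\mathrm{ksp}$ vanish in stems congruent to $3$ modulo $4$. This proves the claim.

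By the derived exact couple, the image of the map in the statement lifts arbitrarily far up the tower. Since $Y\wedge\mathbb S_{s-1}$ has finite type, that image is zero. ∎

Put $Y'=Y^{(2n-1)}$ and $f=\ell(n)-\lambda+1$. The map $J\colon Y_2\to\mathbb S$ is zero in homology. So by Lemma 5.2, $J|_{Y'}$ lifts to $\mathbb S_f$.

**Proposition 6.2.** *Suppose that the restriction of this lift to the bottom cell lifts further to $\mathbb S_s$, where $s\geq f$. Then $[\Sigma_Q]$ has a representative of Adams filtration at least $s+f-1$.*

*Proof.* Represent $J$ by a map of pairs $(Y',S^{n-1})\to(\mathbb S_f,\mathbb S_s)$, and consider the span
$$Y'\wedge\mathbb S_{s-1}\longleftarrow S^{n-1}\wedge S^{n-1}\longrightarrow\mathbb S_{s-1}\wedge Y'.$$
Both maps are null by Lemma 6.1, since replacing $Y$ by $Y'$ does not affect $\pi_{2n-2}$. So the pushout carries a class in $\pi_{2n-1}$ whose Mayer–Vietoris boundary is the fundamental class of $S^{n-1}\wedge S^{n-1}$.

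The span maps over $\mathbb S$ to the one defining $D$. By Lemma 3.3, the image of this class in $\pi_{2n-1}\mathbb S$ represents $\pm[\Sigma_Q]$.

The span also maps over $\mathbb S$ to
$$\mathbb S_f\wedge\mathbb S_{s-1}\longleftarrow\mathbb S_s\wedge\mathbb S_s\longrightarrow\mathbb S_{s-1}\wedge\mathbb S_f.$$
All three terms lie in $\bigcup_{i+j=s+f-1}\mathbb S_i\wedge\mathbb S_j$. This is stage $s+f-1$ of the smash square of our tower, which is again an Adams tower for $\mathbb S$ [BMMS, Chapter IV]. ∎

We may always take $s=f$. By minimality, the obstruction to lifting one step further is a class in stem $n-1$ of the $E_2$-page on which all differentials vanish. There is no nonzero such class in the following places:

- stem $11$, filtrations $3$ and $4$, which are empty;
- stem $15$, filtration $3$, where $h_0^2h_4$ supports a $d_3$;
- stem $23$, filtrations $7$ and $8$, where $i$ and $h_0i$ support $d_2$'s.

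This gives the values of $s$ below. Every element of $\pi_{2n-1}\mathbb S$ of filtration greater than $\Gamma$ lies in the image of $J$. The values of $\Gamma$ are read from the charts of Isaksen, Wang and Xu [IWX], and agree with those tabulated in [BS].

| $n$ | 12 | 16 | 20 | 24 | 28 | 32 | 36 | 40 |
|---|---|---|---|---|---|---|---|---|
| $f$ | 3 | 3 | 6 | 7 | 10 | 10 | 13 | 14 |
| $s$ | 5 | 4 | 6 | 9 | 10 | 10 | 13 | 14 |
| $s+f-1$ | 7 | 6 | 11 | 15 | 19 | 19 | 25 | 27 |
| $\Gamma$ | 9 | 5 | 9 | 13 | 0 | 9 | 15 | 14 |

Thus $[\Sigma_Q]$ vanishes at $2$ for $16\le n\le40$. With Corollary 3.8, this proves Theorem 2.2(1).

In the $23$-stem, the elements of filtration at least $7$ are spanned by the image of $J$ and $\eta^3\bar\kappa$. So for $n=12$ we have $[\Sigma_Q]\in\{0,\eta^3\bar\kappa\}$ at the prime $2$.

## 7. The case of dimension $23$

Let $n=12$. To prove Theorem 2.2(2), it remains to show that $[\Sigma_Q]$ is nonzero at $2$ and zero at $3$.

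**Recollection 7.1.** The Witten genus $\phi$ is induced by a ring map $\mathrm{MString}\to\mathrm{tmf}$ [AHR]. The image of $\pi_{24}\mathrm{tmf}$ in modular forms is spanned by $E_4^3$ and $24\Delta$ [Ho, Proposition 4.6].

At the prime $3$, the group $\pi_{24}\mathrm{tmf}$ is torsion-free. The Adams–Novikov $E_2$-page of $\mathrm{tmf}$ is concentrated in internal degrees divisible by $4$, and $\alpha_1\beta_1^2$ is nonzero on it [Bau]. In the $3$-local sphere, $\pi_{24}=0$, and the kernel of the $e$-invariant on $\pi_{23}$ is $\mathbb Z/3\{\alpha_1\beta_1^2\}$ [Ra].

The genus extends to a map from $\pi_{24}(\mathrm{tmf}/\mathbb S)$ to rational modular forms. On a string manifold with framed boundary, it is the relative characteristic number of
$$\exp\Big(\sum_k G_{2k}\,\mathrm{ch}_{2k}\Big).$$
Here $\mathrm{ch}$ is the Chern character of the complexified tangent bundle, and $G_{2k}=-B_{2k}/4k+q+\cdots$ is the Eisenstein series.

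**Lemma 7.2.** *Let $z\in\pi_{24}(T/\mathbb S)$ have $\chi^2(z)=2$, and let $p$ be $2$ or $3$. If the constant term of $\phi(z)$ is $p$-integral, then*
$$\phi(z)\in12\Delta+\mathbb Z_{(p)}\{E_4^3,\,24\Delta\}.$$

*Proof.* We have $\mathrm{ch}_6=\pm2\chi$, so $\phi(z)=c\,G_{12}+4G_6^2$ for some $c\in\mathbb Q$. Write $\phi(z)=\phi_0+\phi_1q+\cdots$. Then
$$\phi_0=\frac{691c}{65520}+\frac1{63504},\qquad\phi_1=c-\frac1{63}.$$
Eliminating $c$ gives $65520\,\phi_0=691\,\phi_1+12$, so $\phi_1\in12+24\mathbb Z_{(p)}$. Finally, $\phi(z)=\phi_0E_4^3+(\phi_1-720\phi_0)\Delta$. ∎

**The prime $2$.** Classes from $\pi_{24}\mathrm{BO}\langle12\rangle$ change $\partial z$ by arbitrary elements of the image of $J$, without changing $\chi^2(z)$. If $[\Sigma_Q]$ were zero, we could therefore choose $z$ with $\chi^2(z)=2$ and $\partial z=0$. Then $\phi(z)$ would come from $\pi_{24}\mathrm{tmf}$, contradicting Lemma 7.2.

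**The prime $3$.** Modulo integers, $\phi_0$ is the $e$-invariant of $\partial z$. Every value of $e$ is attained on the image of $J$ [Ad2], so we may choose $z$ with $\chi^2(z)=2$ and $\phi_0$ integral. Then $\partial z$ is a multiple of $\alpha_1\beta_1^2$. Suppose that it is nonzero.

By Lemma 7.2, $\phi(z)$ comes from $\pi_{24}\mathrm{tmf}$. Subtracting, we obtain $y\in\pi_{24}(\mathrm{tmf}/\mathbb S)$ with $\partial y=\pm\alpha_1\beta_1^2$ and $\phi(y)=0$. The class $3y$ lifts to $\pi_{24}\mathrm{tmf}$, on which $\phi$ is injective, so $3y=0$.

Thus $y$ is the Bockstein of a mod $3$ homotopy class. The boundary of that class is an element of $\pi_{24}(\mathbb S/3)$ which has Bockstein $\pm\alpha_1\beta_1^2$ and dies in $\mathrm{tmf}/3$. Since $\pi_{24}\mathbb S=0$, this element is $\pm v_1\beta_1^2$.

But $v_1\beta_1^2$ is represented in Adams–Novikov filtration $4$ by a class with algebraic Bockstein $\alpha_1\beta_1^2$. That class is therefore nonzero on the $E_2$-page for $\mathrm{tmf}/3$. It cannot be hit, since by sparseness the first possible differential is $d_5$. This contradiction proves Theorem 2.2(2). ∎

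## 8. The case of dimension $17$

By surgery, as in Lemma 3.2, the image of $A_{18}$ in $\operatorname{coker}(J)_{17}$ is the kernel of
$$\pi_{17}\mathbb S\to\pi_{17}\mathrm{MO}\langle9\rangle$$
modulo the image of $J$. The kernel of the further map to $\pi_{17}\mathrm{tmf}$ is spanned by $\eta\eta_4$ and the image of $J$ [Bau]. So it suffices to find one element outside the image of $J$ that dies in $\mathrm{MO}\langle9\rangle$.

The class $\eta\sigma$ is the image under $J$ of the generator of $\pi_9\mathrm{BO}$, so it dies in $\mathrm{MO}\langle9\rangle$. Since the unit is a map of $\mathbb E_\infty$-rings, so does its cup-one square in $\pi_{17}\mathbb S$. By [BMMS, Chapters IV–VI], this square is detected by the corresponding Steenrod operation on $h_1h_3$. The Cartan formula evaluates that operation as
$$h_1^2h_4+h_2h_3^2=h_1^2h_4.$$
This class is nonzero on the $E_\infty$-page and detects no element of the image of $J$. Theorem 2.2(3) follows. ∎
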